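\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=15.5cm,height=22cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\JJ}{\mathbb J}
\newcommand{\BB}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathscr H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}

\title{Derivation of the Bloch Equations for Dipolar Spins\\ in an Interacting Brownian Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

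\begin{document}
\maketitle

\begin{abstract}
\noindent
Each molecule of a fluid of interacting Brownian particles carries a quantum spin, and all spins are coupled by the magnetic dipole interaction, with no cutoff at short or long distances. We take the thermodynamic limit and then the weak coupling limit, and prove that the linear response of the magnetization obeys the Bloch equations with the relaxation times of Bloembergen--Purcell--Pound theory. The convergence is uniform in time and does not require averaging over the molecular motion. The intermolecular potential is of truncated Lennard-Jones type, and the only condition on density and temperature is uniqueness of the translation invariant Gibbs state. We also obtain a motional narrowing bound and a relaxation theorem at arbitrary coupling.
\end{abstract}

\section{Introduction}

We study the standard semiclassical model of nuclear magnetic relaxation in a fluid. The molecules have positions $x=(x_1,\dots,x_N)$ in the torus $\Lambda=(\R/L\mathbb Z)^3$, where $L$ is a large integer. Let $x_{ij}$ be the shortest representative of $x_i-x_j$, and $r_{ij}=|x_{ij}|$. The potential energy, in units of the temperature, is $U(x)=\sum_{i<j}\varphi(r_{ij})$. The molecules move according to
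\begin{equation}\label{sde}
dX_i=-\nabla_iU(X)\,dt+\sqrt2\,dW_i ,
\end{equation}
with independent Brownian motions $W_i$. The initial configuration has the grand canonical law $\mu_L$, proportional to $\frac{z^N}{N!}e^{-U(x)}dx$ on $\bigsqcup_N\Lambda^N$, with activity $z>0$. We write $\E$ for the expectation in this stationary process and $\E^x$ for the expectation given $X(0)=x$.

Molecule $i$ carries a spin $\mathbf I_i=(I_i^x,I_i^y,I_i^z)$ with quantum number $I\in\{\frac12,1,\frac32,\dots\}$. Put $I^\pm=I^x\pm iI^y$. The longitudinal and transverse magnetizations are
\[
M_0=\sum_iI_i^z,\qquad M_1=\sum_iI_i^+ ,
\]
and the spin Hamiltonian is
\begin{equation}\label{ham}
H(x)=\omega M_0+\lambda H_{\rm dip}(x),\qquad
H_{\rm dip}(x)=\sum_{i<j}\frac{\mathbf I_i\cdot\mathbf I_j-3(\mathbf I_i\cdot\hat x_{ij})(\mathbf I_j\cdot\hat x_{ij})}{r_{ij}^3}.
\end{equation}
Here $\hat x_{ij}=x_{ij}/r_{ij}$, $\omega\in\R$ is the Larmor frequency, and $\lambda>0$ is the ratio of the dipolar frequency to the rate of molecular motion. A spin observable $B$ evolves into $\alpha_tB=V_t^*BV_t$, where $i\partial_tV_t=H(X(t))V_t$ and $V_0=1$.

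Bloch \cite{Blo46} postulated that $M_0$ and $M_1$ relax exponentially, with times $T_1$ and $T_2$. Bloembergen, Purcell and Pound \cite{BPP48} attributed this to the modulation of the dipolar coupling by the molecular motion. In its final form \cite{KT54,Red57}, \cite[Chapter VIII]{Abr61}, their theory uses the correlation function
\begin{equation}\label{G}
G(t)=\lim_{L\to\infty}\frac1{\rho|\Lambda|}\,\E\sum_{i\ne j}
\frac{3\big(\hat x_{ij}(0)\cdot\hat x_{ij}(t)\big)^2-1}{2\,r_{ij}(0)^3\,r_{ij}(t)^3},
\end{equation}
where $\rho$ is the density. Let $J(\omega)=\int_0^\infty G(t)\cos\omega t\,dt$ and $\tilde J(\omega)=\int_0^\infty G(t)\sin\omega t\,dt$. The prediction is that $M_q$ evolves by the factor $e^{\kappa_qt}$, where $\kappa_q=iq\omega-\lambda^2\Gamma_q$ and
\begin{equation}\label{rates}
\begin{split}
\Gamma_0&=\tfrac25I(I+1)\big[J(\omega)+4J(2\omega)\big],\\
\Gamma_1&=\tfrac15I(I+1)\big[3J(0)+5J(\omega)+2J(2\omega)-i\tilde J(\omega)-2i\tilde J(2\omega)\big].
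\end{split}
\end{equation}
Thus $1/T_1=\lambda^2\Gamma_0$ and $1/T_2=\lambda^2\re\Gamma_1$. These formulae are in routine use, with $G$ taken from two-particle models \cite{Tor53,HF75} or from simulations. They come from second order perturbation theory, with the correlations between different pairs of spins discarded. To our knowledge they have not been derived from \eqref{ham} for a macroscopic sample.

We prove three things.
\begin{itemize}
\item[(1)] When the fluid has a single phase, the Bloch equations with the rates \eqref{rates} hold in the limit $L\to\infty$, $\lambda\downarrow0$, uniformly in $t\ge0$.
\item[(2)] A Hardy type inequality holds for the distance between two molecules, at every density and temperature. It implies that $G$ is integrable, so that $T_2>0$.
\item[(3)] At arbitrary coupling the magnetization needs a time at least $c\lambda^{-2}$ to relax, and in a single phase it does relax in time average.
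\end{itemize}
We discuss these in turn.

\medskip\noindent
(1) For a fixed number of spins the weak coupling limit is classical \cite{Kur73,PV73,Dav74}. Recent estimates that are uniform in time \cite{IM26,PC26} also concern finite systems. The magnetization of many spins that are coupled to Bose fields, and not directly to each other, is studied in \cite{MBR11}. These results do not cover \eqref{ham} at positive density. The perturbation is extensive, unbounded and not absolutely summable. The noise is not Gaussian and has no spectral gap uniform in the volume. Moreover, for finitely many spins the limiting equation does not in general close on the magnetization \cite{Hub58}.

We add to $M_q$ a two-spin corrector, chosen so that It\^o's formula converts the time integral of the dipolar torque into boundary terms, a martingale and a small remainder. This is the perturbed test function method \cite{Kur73}, combined with the resolvent estimates of Kipnis and Varadhan \cite{KV86}. The same use of It\^o's formula for a singular pair interaction of $N$ Brownian particles appears in \cite{GHL14}. The main task is to control the second order terms uniformly in the volume. Those involving one spin average to \eqref{rates}. Those involving two or three spins, which include all cross-correlations, disappear because molecules separate. The result is Theorem \ref{main}.

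\medskip\noindent
(2) In a dense fluid a molecule may be caged by its neighbours, so its separation from another molecule cannot be proved with the rest held fixed. In Lemma \ref{hardy} we open a cavity around the molecule and move the two together. The compression is spread over a large ball, which makes its energy cost exponentially integrable. The closest earlier result we know is Osada's proof of positive self-diffusion for hard spheres \cite{Osa98}.

\medskip\noindent
(3) The lower bound on the relaxation time is the phenomenon of motional narrowing. Both statements (Theorems \ref{narrow} and \ref{relax}) follow from the estimates used for (1).

\medskip
The scope of the results is as follows. The spins do not act back on the molecules, and we treat linear response around infinite spin temperature, as is usual in this theory. We make no claim about states of finite polarization. There is one spin per molecule, so the relaxation is intermolecular. The single phase condition is a theorem at small activity and remains a hypothesis at liquid densities. We obtain no rate of convergence.

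Section 2 contains the proofs of (1) and (2), and Section 3 that of (3). The appendices provide the required facts on Gibbs measures and on the locality of \eqref{sde}.

\section{The weak coupling limit}

\subsection{Semigroup representation of the spin dynamics}

The first assumption is in force throughout.

\begin{assumption}\label{pot}
The function $\varphi\in C^2(0,\infty)$ vanishes on $[1,\infty)$, and for some $p>3$ the limit of $r^{p+2}\varphi''(r)$ as $r\downarrow0$ exists in $(0,\infty)$.
\end{assumption}

This includes smoothly truncated Lennard-Jones potentials at any temperature. The second assumption is used only where stated.

\begin{assumption}\label{phase}
For $(\varphi,z)$ there is exactly one translation invariant Gibbs measure $\mu$ on $\R^3$ under which the number of particles in a ball has finite second moment.
\end{assumption}

It holds for all sufficiently small $z$, since then the tempered Gibbs measure is unique \cite[Section 5]{Rue70}. We denote the density of $\mu$ by $\rho$.

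Let $\fA_N$ be the matrix algebra of $N$ spins and $\tau$ its normalized trace. Put
\[
(B,B')=|\Lambda|^{-1}\tau(B^*B'),\qquad |B|^2=(B,B).
\]
If the initial spin state is $\tau((1+\beta B)\,\cdot\,)$ with $B=B^*$ traceless, then the expected value of $M_q/|\Lambda|$ at time $t$ is $\beta(B,\alpha_tM_q)$. Let $\HH$ be the Hilbert space of functions $f$ with $f(x)\in\fA_N$ for $x\in\Lambda^N$ and $\|f\|^2=\E|f|^2<\infty$. Its scalar product is written $\la\cdot,\cdot\ra$. The formula
\[
P_tf(x)=\E^x\big[\alpha_tf(X(t))\big]
\]
defines a contraction semigroup on $\HH$.

\begin{theorem}\label{main}
Suppose that Assumption \ref{phase} holds. Let $q\in\{0,1\}$ and $\omega_0<\infty$, and abbreviate
$\Lim=\lim_{\lambda\downarrow0}\limsup_{L\to\infty}\sup_{|\omega|\le\omega_0}\sup_{t\ge0}$.
\begin{itemize}
\item[(i)] The limit \eqref{G} exists, and $G(t)=\int e^{-st}\nu(ds)$ for a finite measure $\nu\neq0$ on $(0,\infty)$ with $\int s^{-1}\nu(ds)<\infty$. In particular $0<\re\Gamma_q<\infty$.
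\item[(ii)] $\Lim\,\|P_tM_q-e^{\kappa_qt}M_q\|=0$.
\item[(iii)] With the supremum taken over all $B\in\HH$ such that $|B(x)|\le1$ for every $x$,
\[
\Lim\ \sup_B\ \E\,\big|\big(B(X(0)),\,\alpha_tM_q-e^{\kappa_qt}M_q\big)\big|^2=0 .
\]
\end{itemize}
\end{theorem}

Note that $\|M_q\|^2\to(1+q)\rho I(I+1)/3>0$. Part (iii) says that a single sample follows the Bloch equations with probability tending to one.

We now set up the tools. Constants $c,C$ never depend on $L$, $\omega$ or $\lambda$. The collision set has codimension three and $e^{-U}$ is bounded on each $\Lambda^N$, so this set has zero capacity. Hence \eqref{sde} has a unique solution, without collisions, for almost every starting point. Its generator $\cL=\Delta-\nabla U\cdot\nabla$ is the self-adjoint operator associated with the closure of $\cE(f)=\E|\nabla f|^2$ from smooth functions. Here $\nabla$ acts on all $3N$ coordinates.

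A \emph{one-particle function} is a family $F(i)=F(i;x)$ of scalar functions, and a \emph{pair function} is a family $F(i,j)=F(i,j;x)$, $i\ne j$. We put
\[
\E_1F=|\Lambda|^{-1}\E\sum_iF(i),\qquad \E_2F=|\Lambda|^{-1}\E\sum_{i\ne j}F(i,j),
\]
and define $\|F\|_s$, $\|F\|=\|F\|_2$, $\la\cdot,\cdot\ra$ and $\cE(F)$ with $\E_k$ in place of $\E$. The semigroup $e^{t\cL}$ acts with the labels held fixed and contracts every $\|\cdot\|_s$. We call $F$ \emph{covariant} if it is unchanged by a simultaneous permutation of labels and coordinates. By Appendix A,
\begin{equation}\label{bmom}
\E_2[r_{ij}^{-4}+r_{ij}^{-8}]\le C,\qquad \|b\|_s\le C_s\quad(1\le s<\infty),\qquad
b(i):=\Big(1+\sum_{j\ne i}r_{ij}^{-6}\Big)^{1/2}.
\end{equation}

In each of these Hilbert spaces let
\[
[g]_\eps^2=\la g,(\eps-\cL)^{-1}g\ra=\sup_h\frac{|\la h,g\ra|^2}{\eps\|h\|^2+\cE(h)},\qquad\eps>0 .
\]
A family $g$ depending on $L$ and $\omega$ is called \emph{negligible} if
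\[
\lim_{\eps\downarrow0}\limsup_{L\to\infty}\sup_\omega\sqrt\eps\,[g]_\eps=0 .
\]
Since $\sqrt\eps[g]_\eps\le\|g\|$, a family is negligible whenever it can be approximated in norm by negligible ones, uniformly in $L$ and $\omega$.

Put $Z=i[M_0,\cdot\,]$, $A=i[H_{\rm dip}(x),\cdot\,]$ and $\cG=\cL+\omega Z+\lambda A$.

\begin{lemma}\label{energy}
Let $f\in\HH$ belong to the domain of $\cL$ and to $L^4(\mu_L)$ on each $\Lambda^N$, and suppose that $\cG f\in\HH$. If $\re\kappa\le0$, then
\begin{equation}\label{en1}
\|P_tf-e^{\kappa t}f\|^2\le\tfrac t2\,e^{2\eps t}\,[(\cG-\kappa)f]_\eps^2 .
\end{equation}
For $B\in\HH$ and $h_t=P_t^*B$ we have
\begin{equation}\label{en2}
\frac d{dt}\la h_t,f\ra=\la h_t,\cG f\ra,\qquad 2\int_0^\infty\cE(h_t)\,dt\le\|B\|^2 .
\end{equation}
The same holds for $\fA_N\otimes\fA_N$-valued functions, with $\alpha_t\otimes\alpha_t$ in place of $\alpha_t$ and with $\omega Z+\lambda A$ acting on both factors by the Leibniz rule.
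\end{lemma}

\begin{proof}
We may fix $N$. First replace $H_{\rm dip}$ by zero where $\min r_{ij}<1/n$. Then $\omega Z+\lambda A$ is bounded and skew-adjoint, and It\^o's formula shows that $\cG$ generates $P_t$. With $R=(\cG-\kappa)f$, the difference $y_t=P_tf-e^{\kappa t}f$ solves $y_t'=\cG y_t+e^{\kappa t}R$. Therefore
\[
\frac d{dt}\|y_t\|^2\le-2\cE(y_t)+2[R]_\eps\big(\cE(y_t)+\eps\|y_t\|^2\big)^{1/2}\le2\eps\|y_t\|^2+\tfrac12[R]_\eps^2 ,
\]
which gives \eqref{en1}. Likewise $\frac d{dt}\|h_t\|^2=-2\cE(h_t)$ gives the inequality in \eqref{en2}.

As $n\to\infty$ the semigroups converge strongly, because paths avoid collisions. The truncations of $Af$ converge in $L^2$ by dominated convergence, because $f$ and $r_{ij}^{-3}$ are in $L^4$. Finally, $\cE$ is weakly lower semicontinuous. The proof for tensor products is identical.
\end{proof}

\subsection{Separation of pairs}

The estimates of this subsection hold for every $z>0$.

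\begin{lemma}\label{hardy}
The pair function $w(i,j)=r_{ij}^{-3}$ satisfies $[w]_\eps\le C$ for all $\eps\ge L^{-2}$.
\end{lemma}

\begin{proof}
Averaging over relabellings preserves $w$ and does not increase $\|h\|$ or $\cE(h)$. It therefore suffices to prove, for smooth covariant $h$, that
\begin{equation}\label{hardy1}
\E_2[w|h|]\le C\cE(h)^{1/2}+CL^{-1}\|h\| .
\end{equation}
For a covariant pair function $F$, let $F_i(y;x)$ be its value on the configuration $x$ with one particle added at $y$, the added particle carrying the second label. Put
\[
U(y|x)=\sum_k\varphi(|y-x_k|),\qquad \JJ[F]=\frac z{|\Lambda|}\,\E\int_\Lambda dy\sum_iF_i(y;x).
\]
The definition of $\mu_L$ gives $\E_2F=\JJ[e^{-U(y|x)}F]$. We write $\la y\ra=1+|y|$.

\smallskip\noindent\emph{Step 1: the cavity map.}
Let $0<\eta\le\frac12$ and $\ell=1/\eta$. For $s\in[0,1]$, let $\Theta_y^s$ move a point at distance $r$ from $y$ radially to the distance
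\[
g_s(r)=r+s(1-\eta r)_+ .
\]
We have $g_s(r)\ge r$, $g_s'\ge1-\eta$ and $g_1\ge1$. The map is injective, sends the ball $\BB(y,\ell)$ into itself and fixes its complement. Its Jacobian $g_s'(g_s/r)^2$ is at least $1-\eta$. The identity $|v-v'|^2=(r-r')^2+2rr'(1-\cos\vartheta)$ shows that within $\BB(y,\ell+1)$ it multiplies distances by at least $1-\eta$. We let it act on all particles of $x$.

By Assumption \ref{pot}, $\varphi$ is bounded below, decreases near $0$, and satisfies $|\varphi'|\le Cr^{-p-1}$. Thus, with constants independent of $\eta$,
\[
\varphi(r')\le\varphi(r)+C\quad(r'\ge r),\qquad
\varphi(r')\le\varphi(r)+C+C_0\eta\,r^{-p}\one_{r<1}\quad(r'\ge(1-\eta)r).
\]
Let $n_y$ and $S_y$ be the quantities $n(\Delta)$ and $S(\Delta)$ of Appendix A for $\Delta=\BB(y,\ell+1)$. Then
\[
U(\Theta^s_yx)\le U(x)+C_0\eta S_y+Cn_y^2,\qquad U(y|\Theta_y^sx)\le U(y|x)+Cn_y,\qquad U(y|\Theta_y^1x)=0 .
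\]
Put $K_y=\exp\big(C_0\eta S_y+C_1(1+n_y^2)\big)$ with $C_1$ large. A change of variables gives, for $F\ge0$,
\begin{equation}\label{cov}
\begin{split}
\E\big[K_y^{-1}e^{-U(y|x)}F(\Theta_y^sx)\big]&\le\E\big[e^{-U(y|x)}F(x)\big],\\
\E\big[K_y^{-1}F(\Theta_y^1x)\big]&\le\E\big[e^{-U(y|x)}F(x)\big].
\end{split}
\end{equation}
Since $r^{-6}e^{-\varphi(r)}$ is bounded, we also have
\begin{equation}\label{core}
|y-x_i|^{-3k}e^{-U(y|x)}\le K_y\la y-x_i\ra^{-3k},\qquad k=1,2 .
\end{equation}
The exponent $\theta$ in Lemma \ref{mom} does not depend on the ball. We can therefore fix $\eta\le\theta/(20C_0)$ and obtain $\E K_y^{20}\le C$.

\smallskip\noindent\emph{Step 2: opening the cavity.}
Let $\hat h_i(y;x)=h_i(y;\Theta_y^1x)$. As $s$ varies, at most $n_y$ particles move, each with speed at most one. Hence
\[
|h_i-\hat h_i|(y;x)\le\sqrt{n_y}\int_0^1|\nabla h_i|(y;\Theta_y^sx)\,ds .
\]
By the Cauchy--Schwarz inequality, \eqref{cov}, \eqref{core} and translation invariance,
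\[
\JJ\big[|y-x_i|^{-3}e^{-U(y|x)}|h-\hat h|\big]
\le\Big(z\,\E\Big[n_0K_0^2\sum_i\la x_i\ra^{-6}\Big]\Big)^{1/2}\cE(h)^{1/2}\le C\cE(h)^{1/2}.
\]

\smallskip\noindent\emph{Step 3: moving the cavity.}
By \eqref{core} it remains to bound $\JJ[K_y\la y-x_i\ra^{-3}|\hat h|]$. The derivative of $\Theta_y^1x_k$ with respect to $y$ has norm at most $2|x_k-y|^{-1}$, and vanishes if $|x_k-y|>\ell$. Thus $\hat h_i(\cdot\,;x)\in W^{1,1}(\Lambda)$ and
\[
|\nabla_y\hat h_i(y;x)|\le Q_y^{1/2}|\nabla h_i|(y;\Theta_y^1x),\qquad
Q_y=1+4\sum_{k:\,|x_k-y|<\ell}|x_k-y|^{-2}.
\]
H\"older's inequality gives $Q_y\le CK_y\big(1+\sum_{k:\,|x_k-y|<\ell}|x_k-y|^{-8/3}\big)^{3/4}$. The last factor is bounded in $L^{4/3}(\mu_L)$, since the one-point density of $\mu_L$ is a bounded constant. Consequently
\begin{equation}\label{holder}
\E\big[n(\Delta)K_y^2K_0Q_0\big]\le C
\end{equation}
for every $y$ and every unit cube $\Delta$.

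We apply to $\hat h_i$ the elementary inequality
\begin{equation}\label{sob}
|F(y)|\le|\Lambda|^{-1}\int_\Lambda|F(y')|\,dy'+C\int_\Lambda\frac{|\nabla F(y')|}{|y-y'|^2}\,dy' .
\end{equation}
Put $a_i(y')=\int K_y\la y-x_i\ra^{-3}|y-y'|^{-2}dy$. By the Cauchy--Schwarz inequality and the second line of \eqref{cov}, the gradient term in \eqref{sob} contributes at most
\[
C\Big(\E\Big[K_0Q_0\sum_ia_i(0)^2\Big]\Big)^{1/2}\cE(h)^{1/2}.
\]
Let $k(v)=\int_\Lambda\la y-v\ra^{-3}|y|^{-2}dy\le C\la v\ra^{-2}\log(2+|v|)$. If $x_i$ lies in the unit cube centred at the lattice point $v$, then
\[
a_i(0)^2\le Ck(v)\int K_y^2\la y-v\ra^{-3}|y|^{-2}dy .
\]
By \eqref{holder}, the last expectation is at most $C\sum_vk(v)^2\le C$.

The first term in \eqref{sob} is treated in the same way, with $|\Lambda|^{-1}$ in place of $|y-y'|^{-2}$. Then $k(v)\le C|\Lambda|^{-1}\log L$, and the contribution is at most $CL^{-3/2}(\log L)\|h\|$. This proves \eqref{hardy1}.
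\end{proof}

\begin{corollary}\label{pairs}
Let $\Pi_{ij}=\Pi_{ji}$ be orthogonal projections on $\fA_N$ or on $\fA_N\otimes\fA_N$, independent of $x$, with $\sum_{i\ne j}\Pi_{ij}\le6$. Suppose that
\[
g=\sum_{i<j}g_{ij},\qquad g_{ij}(x)\in\operatorname{Ran}\Pi_{ij},\qquad|g_{ij}|\le|\Lambda|^{-1/2}F(i,j).
\]
Then $\|g\|\le C\|F\|$. If $F\le aw$ for a constant $a$, then $[g]_\eps\le Ca$ for $\eps\ge L^{-2}$, so that $g$ is negligible.
\end{corollary}

\begin{proof}
Given $h$, put $\tilde h(i,j)=|\Lambda|^{1/2}|\Pi_{ij}h|$. Then $|\la h,g\ra|\le\E_2[F\tilde h]$, $\|\tilde h\|^2\le6\|h\|^2$ and $\cE(\tilde h)\le6\cE(h)$. Now apply Lemma \ref{hardy}.
\end{proof}

We use the orthogonal decomposition $\fA_N=\bigoplus_{Y}\fA_Y$ over $Y\subset\{1,\dots,N\}$. Here $\fA_Y$ is spanned by the tensor products whose factors are traceless on $Y$ and equal to the identity elsewhere. From now on $\Pi_{ij}$ is the projection onto the sum of those $\fA_Y$ with $i,j\in Y$ and $|Y|\le3$.

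\subsection{The dipolar correlation function}

Define
\[
T_{ij}^0=\frac{3I_i^zI_j^z-\mathbf I_i\cdot\mathbf I_j}{\sqrt6},\qquad
T_{ij}^{\pm1}=\frac{I_i^\pm I_j^z+I_i^zI_j^\pm}2,\qquad
T_{ij}^{\pm2}=\frac{I_i^\pm I_j^\pm}2 .
\]
Then $T^m_{ij}=\mathbf I_i\cdot E_m\mathbf I_j$, where $E_{-2},\dots,E_2$ is an orthonormal basis of the complex traceless symmetric $3\times3$ matrices. Let $d_m(v)$ be the coordinates of $(1-3\hat v\otimes\hat v)|v|^{-3}$ in this basis, and write $d_m(i,j)=d_m(x_{ij})$. We have $\overline{d_m}=d_{-m}$ and
\begin{equation}\label{dm}
H_{\rm dip}=\sum_{i<j}\sum_md_m(i,j)T_{ij}^m,\qquad
\sum_m\overline{d_m(v)}\,d_m(v')=\frac{9(\hat v\cdot\hat v')^2-3}{|v|^3|v'|^3}.
\end{equation}
By \eqref{bmom}, $d_m$ is approximated in norm by $\chi(r_{ij})d_m$ with $\chi\in C_c^\infty(0,\infty)$, uniformly in $L$.

\begin{lemma}\label{corr}
Under Assumption \ref{phase} the limit \eqref{G} exists for every $t\ge0$. The one-particle functions
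\[
g^t_{mm'}(i)=\sum_{j\ne i}\overline{d_m(i,j)}\,(e^{t\cL}d_{m'})(i,j)
\]
are bounded in every $\|\cdot\|_s$, $s<\infty$, uniformly in $t$ and $L$. For each $t$, the family $g^t_{mm'}-\frac65G(t)\delta_{mm'}$ is negligible.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz and Minkowski inequalities give $|g^t_{mm'}|\le Cb\,e^{t\cL}b$, which proves the bounds. Fix $t$, and write $g=g^t_{mm'}$ and $\BB=\BB(0,1)$.

\smallskip\noindent\emph{Step 1: the mean.}
Let $\xi_L=\sum_{x_i\in\BB}g(i)$, so that $\E\xi_L=|\BB|\,\E_1g$. In the definition of $\xi_L$, replace $d$ by $\chi d$, and then replace $X(t)$ by the process $X^R(t)$ of Lemma \ref{local}. This gives a function $\xi$ of the configuration in $\BB(0,R)$. It does not depend on $L$, and it is bounded by a constant times the squared number of particles in a ball determined by $\chi$. By Lemmas \ref{mom} and \ref{local}, $\limsup_L\E|\xi_L-\xi|$ can be made arbitrarily small by choosing $\chi$ and then $R$.

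Lemma \ref{conv} and uniform integrability give $\E\xi\to\E_\mu\xi$. Hence $\E_1g$ converges. The matrix of the numbers $\E_\mu\xi$, indexed by $m,m'$, defines a rotation invariant sesquilinear form on the traceless symmetric matrices. By Schur's lemma it is a multiple of $\delta_{mm'}$. Summing over $m=m'$ and using \eqref{dm}, we find that \eqref{G} exists and that $\E_1g\to\frac65\rho\,G(t)\delta_{mm'}$.

\smallskip\noindent\emph{Step 2: spatial averages.}
Put $F=g-\frac65G(t)\delta_{mm'}$. We claim that, along cubes $Q$,
\begin{equation}\label{erg}
\lim_{Q\uparrow\R^3}\limsup_{L\to\infty}\E\Big||Q|^{-1}\sum_{x_i\in Q}F(i)\Big|=0 .
\end{equation}
Indeed, the expression inside the modulus is the average over $Q$ of the translates of $|\BB|^{-1}\sum_{x_i\in\BB}F(i)$, up to a boundary term of order $|Q|^{-1/3}$ in $L^1$. By Step 1, the latter variable is arbitrarily close in $L^1$ to a fixed local function whose $\mu$-mean is arbitrarily small. Lemma \ref{conv} and the mean ergodic theorem for $\mu$ give \eqref{erg}.

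\smallskip\noindent\emph{Step 3: exchange of labels.}
Let $h=\eps(\eps-\cL)^{-1}F$. Then
\[
\eps[F]_\eps^2=\la F,h\ra,\qquad\|h\|\le\|F\|,\qquad\cE(h)\le\eps\|F\|^2 .
\]
Both $F$ and $h$ are covariant and translation invariant. We may therefore compute their norms and scalar products with $|Q|^{-1}\E\sum_{x_i\in Q}$ in place of $\E_1$, and we indicate this by a subscript $Q$. Let $F^Q$ and $h^Q$ be the averages over the particles in $Q$. Then
\begin{equation}\label{split}
\la F,h\ra=\la F^Q,h\ra_Q+\la F,h-h^Q\ra_Q .
\end{equation}
We have $\|F^Q\|_{2,Q}\le\|F^Q\|_{1,Q}^{1/4}\|F\|_3^{3/4}$. By \eqref{erg}, the first term is small for large $Q$, uniformly in $\eps$.

Fix $Q$. Let $\Omega_a$ be the event that at most $1/a$ particles lie within distance one of $Q$, and that the particles in $Q$ are at distance at least $a$ from each other and from $\partial Q$. Its probability tends to one as $a\downarrow0$, uniformly in $L$. By the moment bounds on $F$, the contribution of $\Omega_a^c$ to the second term of \eqref{split} tends to zero with $a$, uniformly in $L$ and $\eps$.

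To treat $\Omega_a$, condition on the labels and positions of the particles outside $Q$, and let $n\le1/a$ be the number inside. The set $O$ of $n$-tuples of distinct interior points of $Q$ is connected. The tuples allowed by $\Omega_a$ form a compact permutation invariant subset $O_a$. It is contained in a connected smooth domain $O'$ with compact closure in $O$. On $O'$, the ratio of any two values of the conditional density is at most $C(a,Q)$.

By covariance, $h(j)$ is obtained from $h(i)$ by exchanging $x_i$ and $x_j$. If $\bar h$ is the Lebesgue mean of $h(i)$ over $O'$, the Poincar\'e inequality gives
\[
\int_{O_a}|h(i)-h(j)|^2\le4\int_{O'}|h(i)-\bar h|^2\le C(a,Q)\int_{O'}|\nabla h(i)|^2 .
\]
It follows that $\|\one_{\Omega_a}(h-h^Q)\|_{2,Q}^2\le C(a,Q)\cE(h)\le C(a,Q)\eps$. To finish, let $L\to\infty$, $\eps\downarrow0$, $a\downarrow0$ and $Q\uparrow\R^3$ in \eqref{split}, in this order.
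\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $6\rho\,\nu_L$ be the sum of the spectral measures of $-\cL$ in the five pair functions $d_m$. These measures are bounded. They are tight, because $\cE(\chi d_m)$ is bounded in $L$ for each $\chi$. Their Laplace transforms converge by Lemma \ref{corr}. Hence $\nu_L$ converges weakly to a measure $\nu$ on $[0,\infty)$ with Laplace transform $G$. Its mass $G(0)$ is positive, since under $\mu$ a ball contains two particles with positive probability. Lemma \ref{hardy} gives $\int(\eps+s)^{-1}\nu(ds)\le C$ for every $\eps>0$. Finally, $J(\omega)=\int s(s^2+\omega^2)^{-1}\nu(ds)>0$.
\end{proof}

\subsection{The corrected magnetization}

Assumption \ref{phase} is in force in this subsection. Fix $q$ and write $M=M_q$. For $\delta>0$ define
\begin{equation}\label{corrector}
u_m=(\delta-im\omega-\cL)^{-1}d_m,\qquad
f_\delta=\sum_{i<j}\sum_mu_m(i,j)\,i[T^m_{ij},M].
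\end{equation}
The operator $[T_{ij}^m,M]$ lies in $\fA_{\{i,j\}}$, and $Z$ acts on it as multiplication by $i(m+q)$. Therefore
\begin{equation}\label{cell}
(\cL+\omega Z-iq\omega)f_\delta=\delta f_\delta-AM .
\end{equation}

Let $\tau_j$ be the normalized partial trace over spin $j$, and let $\sigma=I(I+1)/3$. We have $[T^m,M_0]=-mT^m$ and $[T^m,M_1]=a_mT^{m+1}$, with $(a_{-2},\dots,a_2)=(-2,-\sqrt6,\sqrt6,2,0)$. The rules $\tau_j[B\otimes D,B'\otimes D']=\tau(DD')[B,B']$, $\tau(I^zI^z)=\sigma$ and $\tau(I^+I^-)=2\sigma$ give
\begin{align*}
\tau_j[T^1,T^{-1}]&=\tfrac\sigma2I_i^z,&\tau_j[T^2,T^{-2}]&=\sigma I_i^z,\\
\sqrt6\,\tau_j[T^0,T^1]&=\tfrac{3\sigma}2I_i^+,&\tau_j[T^{-1},T^2]&=\tfrac\sigma2I_i^+ .
\end{align*}
Hence $\tau_j[T^{-m}_{ij},[T^m_{ij},M]]$ equals $c_mI_i^z$ if $q=0$ and $c_mI_i^+$ if $q=1$, where
\begin{equation}\label{cm}
(c_{-2},\dots,c_2)=
\begin{cases}\sigma\,(2,\frac12,0,\frac12,2),&q=0,\\[2pt]
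\sigma\,(1,\frac32,\frac32,1,0),&q=1.\end{cases}
\end{equation}
Put
\[
\Gamma^\delta=\frac65\sum_mc_m\int_0^\infty e^{-(\delta-im\omega)t}G(t)\,dt
=\frac65\sum_mc_m\int\frac{\nu(ds)}{\delta+s-im\omega}.
\]
Then $\re\Gamma^\delta>0$. As $\delta\downarrow0$, $\Gamma^\delta$ converges to the number $\Gamma_q$ in \eqref{rates}, uniformly in $\omega$.

\begin{lemma}\label{key}
\begin{itemize}
\item[(a)] For fixed $\delta$, all moments of $|f_\delta|$ and $|AM|$ are bounded uniformly in $L$ and $\omega$. Both $f_\delta$ and $AM$ are negligible.
\item[(b)] $\lim_{\delta\downarrow0}\sup_{\eps>0}\limsup_{L\to\infty}\sup_\omega\delta[f_\delta]_\eps=0$.
\item[(c)] For fixed $\delta$, the family $Af_\delta+\Gamma^\delta M$ is bounded in $\HH$ and negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Write $|u|^2=\sum_m|u_m|^2$ and $v(i)^2=\sum_j|u(i,j)|^2$. Minkowski's inequality gives $v\le C(\delta-\cL)^{-1}b$, so $\|v\|_s\le C_s/\delta$. By orthogonality,
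\[
|f_\delta|^2\le C|\Lambda|^{-1}\sum_iv(i)^2,\qquad|AM|^2\le C|\Lambda|^{-1}\sum_ib(i)^2 .
\]
Since $N/|\Lambda|$ has bounded moments, H\"older's inequality gives the moment bounds in (a). Corollary \ref{pairs} shows that $AM$ is negligible. Orthogonality and the spectral theorem give
\[
\limsup_{L\to\infty}\sup_\omega\delta^2[f_\delta]_\eps^2
\le C\lim_{L\to\infty}\int\frac{\delta^2\,\nu_L(ds)}{(\delta+s)^2(\eps+s)}
\le C\int\frac{\delta^2}{(\delta+s)^2}\frac{\nu(ds)}s .
\]
This completes (a), and it proves (b) by dominated convergence.

For (c), apply $A$ to $[T^m_{ij},M]$. The coupling of $i$ with $j$ yields an element of $\fA_{\{i\}}\oplus\fA_{\{j\}}\oplus\fA_{\{i,j\}}$. The couplings of a third spin $k$ with $i$ and $j$ yield an element of $\fA_{\{i,j,k\}}$. All other couplings yield zero.

\smallskip\noindent\emph{Terms with one spin.}
The component of $Af_\delta$ in $\bigoplus_i\fA_{\{i\}}$ is
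\[
-\sum_i\sum_{m,m'}\Big(\int_0^\infty e^{-(\delta-im\omega)t}g^t_{m'm}(i)\,dt\Big)\,
\tau_j\big[T_{ij}^{-m'},[T_{ij}^m,M]\big],
\]
where the last factor does not depend on $j$. If $g^t_{m'm}$ is replaced by $\frac65G(t)\delta_{mm'}$, this becomes $-\Gamma^\delta M$ by \eqref{cm}. The difference, measured in $\sqrt\eps[\,\cdot\,]_\eps$, is at most
\[
C\sum_{m,m'}\int_0^\infty e^{-\delta t}\sqrt\eps\,\big[g^t_{m'm}-\tfrac65G(t)\delta_{mm'}\big]_\eps\,dt .
\]
By Lemma \ref{corr}, the reverse Fatou lemma and dominated convergence, it is negligible.

\smallskip\noindent\emph{Terms with two or three spins.}
Terms with different $k$ are orthogonal. So the rest of $Af_\delta$ has the form in Corollary \ref{pairs}, with
\[
F(i,j)=C|u(i,j)|\,\big(b(i)+b(j)\big).
\]
Put $\beta=b+v$, fix $a,R\ge1$, and split the pairs into three classes.

For the pairs with $\max(\beta(i),\beta(j))>a$, the squared norm of $F$ is at most $C\E_1[\beta^4\one_{\beta>a}]\le C_\delta/a$. For all other pairs, $F\le Ca|u|\le Ca^2$.

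Among these, consider the pairs with $r_{ij}>R$. Let $\zeta=\min(1,r_{ij}/R)$. Test the equation for $u_m$ against $\zeta^2u_m$ and take real parts. Since $\re\cE(\zeta^2u_m,u_m)\ge-2R^{-2}\|u_m\|^2$, we get
\[
\delta\|\zeta u_m\|^2\le\|\zeta d_m\|\,\|\zeta u_m\|+2R^{-2}\|u_m\|^2 .
\]
By \eqref{bmom}, $\|\zeta d_m\|\le C/R$. Hence the norm of $F$ on this class is at most $C_\delta a/R$.

On the remaining pairs $F\le Ca^2R^3w$, so their contribution is negligible by Corollary \ref{pairs}. Taking first $a$ and then $R$ large proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $f=M+\lambda f_\delta$ and $\kappa=iq\omega-\lambda^2\Gamma^\delta$. By \eqref{cell},
\begin{equation}\label{res}
R:=(\cG-\kappa)f=\lambda\delta f_\delta+\lambda^2(Af_\delta+\Gamma^\delta M)+\lambda^3\Gamma^\delta f_\delta .
\end{equation}
Choose $\eps=\lambda^2$. Then
\[
\lambda^{-1}[R]_\eps\le\delta[f_\delta]_\eps+\sqrt\eps\,[Af_\delta+\Gamma^\delta M]_\eps+\lambda|\Gamma^\delta|\,\|f_\delta\| .
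\]
By Lemma \ref{key}, the right side tends to zero, uniformly in $\omega$, when $L\to\infty$, $\lambda\downarrow0$ and $\delta\downarrow0$ in this order. For $t\le T\lambda^{-2}$, \eqref{en1} gives
\[
\|P_tM-e^{\kappa_qt}M\|\le\sqrt T\,e^T\lambda^{-1}[R]_\eps+2\lambda\|f_\delta\|+T|\Gamma^\delta-\Gamma_q|\,\|M\| .
\]
This proves the convergence on $[0,T\lambda^{-2}]$ for every $T$. For later times, contractivity gives
\[
\|P_tM\|\le\|P_{T\lambda^{-2}}M\|\le e^{-T\re\Gamma_q}\|M\|+o(1).
\]
Since $\inf_{|\omega|\le\omega_0}\re\Gamma_q>0$, we conclude by letting $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We have $|\alpha_tM|^2=|M|^2\le CN/|\Lambda|$, and $N$ is conserved. The sectors with $N>n_0|\Lambda|$ thus contribute at most $C/n_0$. We discard them and assume $|M|\le C$.

Consider two copies of the spins driven by the same molecules, with semigroup $P^{(2)}_t$ and generator $\cG^{(2)}$ as in Lemma \ref{energy}. Use the test function
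\[
\Phi=M\otimes M^*+\lambda\big(f_\delta\otimes M^*+M\otimes f_\delta^*\big).
\]
Each term has a factor that does not depend on $x$, so $\cL$ produces no cross term. With $R$ from \eqref{res},
\begin{align*}
(\cG^{(2)}-2\re\kappa)\Phi={}&R\otimes M^*+M\otimes R^*+\lambda^2\big(f_\delta\otimes(AM)^*+AM\otimes f_\delta^*\big)\\
&+\lambda^3\big(\overline{\Gamma^\delta}f_\delta\otimes M^*+\Gamma^\delta M\otimes f_\delta^*\big).
\end{align*}
The first two terms are bounded by $C[R]_\eps$ in $[\,\cdot\,]_\eps$, and the last is $O(\lambda^3)$ in norm.

The family $f_\delta\otimes(AM)^*$ is negligible. Indeed, on $\{|f_\delta|\le a\}$ Corollary \ref{pairs} applies with the projections $1\otimes\Pi_{ij}$ and $F=Caw$. On the complement its squared norm is at most $C_\delta/a$, by Lemma \ref{key}(a). The same holds for $AM\otimes f_\delta^*$. The proof of (ii) now yields
\[
\Lim\,\big\|P_t^{(2)}(M\otimes M^*)-|e^{\kappa_qt}|^2M\otimes M^*\big\|=0 .
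\]
Pairing with $B\otimes B^*$ gives
\[
\E|(B,\alpha_tM)|^2=|e^{\kappa_qt}|^2\,\E|(B,M)|^2+o(1).
\]
Pairing (ii) with $(B,M)B$ gives
\[
\E\big[\overline{(B,M)}\,(B,\alpha_tM)\big]=e^{\kappa_qt}\,\E|(B,M)|^2+o(1).
\]
Both errors are uniform in $B$. Expanding the square proves (iii).
\end{proof}

\section{Relaxation at arbitrary coupling}

In this section $\lambda$ need not be small. The first result does not require a single phase.

\begin{theorem}\label{narrow}
For every $z>0$ there is $C<\infty$ such that, for all $\lambda$, all $\omega$ and all large $L$,
\[
\|P_tM_q-e^{iq\omega t}M_q\|^2\le C\lambda^2t,\qquad0\le t\le L^2 .
\]
\end{theorem}

\begin{proof}
We have $(\cG-iq\omega)M_q=\lambda AM_q$. Apply \eqref{en1} with $\eps=L^{-2}$, together with Corollary \ref{pairs}.
\end{proof}

\begin{theorem}\label{relax}
Under Assumption \ref{phase}, for every $\lambda>0$ and $\omega\in\R$,
\[
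\lim_{T\to\infty}\limsup_{L\to\infty}\sup_{\|B\|\le1}\frac1T\int_0^T|\la B,P_tM_q\ra|^2dt=0 .
\]
\end{theorem}

\begin{proof}
Let $h_t=P_t^*B$. By \eqref{en2}, every $g\in\HH$ satisfies
\begin{equation}\label{ms}
\frac1T\int_0^T|\la h_t,g\ra|^2dt\le\frac3{2T}\,[g]_{1/T}^2 .
\end{equation}
Fix any $\delta>0$ and write $M=M_q$. By \eqref{cell} and Lemma \ref{key}, $\cG f_\delta=-\lambda\Gamma^\delta M+g$, where $g$ is negligible at the given $\omega$. Put $m(t)=\la h_t,M\ra$ and $a(t)=\la h_t,f_\delta\ra$. The functions $m$, $m'$ and $a$ are bounded uniformly in $t$, $L$ and $B$. Integration by parts gives
\[
\lambda\Gamma^\delta\int_0^T|m|^2dt=\int_0^T\overline m\,\la h_t,g\ra\,dt+\int_0^T\overline{m'}\,a\,dt-\big[\overline m\,a\big]_0^T .
\]
Divide by $T$, apply \eqref{ms} to the negligible families $g$ and $f_\delta$, and recall that $\Gamma^\delta\ne0$.
\end{proof}

\appendix

\section{Gibbs measures}

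For a ball or cube $\Delta$, let $n(\Delta)$ be the number of particles in $\Delta$. Let $S(\Delta)$ be the sum of $r_{ij}^{-p}\one_{r_{ij}<1}$ over the pairs with at least one particle in $\Delta$. The following superstability estimate is in the spirit of \cite{Rue70,KPR12}. We give the proof because we need $\theta$ to be independent of $\Delta$.

\begin{lemma}\label{mom}
There is $\theta>0$, depending only on $\varphi$, such that for all $\Delta$, all $a>0$ and all large $L$,
\[
\E\exp\big(\theta S(\Delta)+a\,n(\Delta)^2\big)\le C(\Delta,a,z).
\]
\end{lemma}

\begin{proof}
Write $n=n(\Delta)$ and $S=S(\Delta)$. Let $m$ count the particles outside $\Delta$ within distance one of it. Let $U_\Delta$ be the energy of the pairs with at least one particle in $\Delta$. Choose $\theta$ such that $\varphi\ge2\theta r^{-p}-C$ on $(0,1)$. Then $U_\Delta\ge2\theta S-Cn(n+m)$.

Divide a cube containing $\Delta$ into $k^3$ equal cubes, with $k$ large, and count the pairs lying in a common cube. This gives $S\ge c\,k^p(n^2k^{-3}-n)$. As $p>3$, it follows that $S\ge Kn^2-C_K$ for every $K$. Hence, for every $\beta>0$,
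\[
\theta S+an^2-U_\Delta\le C+\beta m^2 .
\]
The conditional partition function in $\Delta$ is at least one. Therefore
\begin{equation}\label{dlr}
\E\big[e^{\theta S+an^2}\,\big|\,\text{configuration outside }\Delta\big]\le Ce^{\beta m^2}.
\end{equation}
The same argument with $\Delta=\Lambda$ and $m=0$ shows that $\E e^{aN^2}<\infty$ for each $L$.

Now let $\Delta$ be a unit cube and $\beta=a/(2\cdot26^2)$. H\"older's inequality over the $26$ neighbouring cubes and translation invariance give $\E e^{an^2}\le C(\E e^{an^2})^{1/2}$. Thus $\E e^{an^2}\le C^2$. Since $a$ is arbitrary, the right side of \eqref{dlr} has bounded expectation for every $\Delta$.
\end{proof}

If $x_i$ lies in the unit cube $\Delta_0$, then
\[
\sum_j(r_{ij}^{-4}+r_{ij}^{-8})\le2S(\Delta_0)^3+C\sum_vn(\Delta_v)\la v\ra^{-4},
\]
where $\Delta_v$ runs over the unit cubes of the lattice. Lemma \ref{mom} and Minkowski's inequality now give \eqref{bmom}.

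\begin{lemma}\label{conv}
Under Assumption \ref{phase}, the restriction of $\mu_L$ to any ball converges in total variation to that of $\mu$. The measure $\mu$ is rotation invariant and ergodic under translations, and $\rho>0$.
\end{lemma}

\begin{proof}
The law of the particles in a ball $\Delta$ has density $\frac{z^n}{n!}\E[e^{-U_\Delta}/Z_\Delta]$ on $\Delta^n$. Here the expectation is over the outside configuration and $Z_\Delta\ge1$. On a compact set of tuples of distinct interior points, the integrand and its gradient are bounded by $Ce^{Cm}$. By Lemma \ref{mom} and translation invariance, finitely many such sets carry all but an arbitrarily small mass, uniformly in $L$. The Arzel\`a--Ascoli theorem gives relative compactness in total variation.

Every limit point is translation invariant and has finite moments. It is a Gibbs measure because $\varphi$ has finite range. Hence it equals $\mu$.

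A rotation of $\mu$ has the same three properties. So does $\mu$ conditioned on a translation invariant event of positive probability, because by the ergodic theorem such an event coincides almost surely with a tail event. Uniqueness thus implies rotation invariance and ergodicity. Finally, $\rho>0$ because $z>0$.
\end{proof}

\section{Locality of the molecular motion}

The next proof is a version of the iteration used to construct infinite equilibrium dynamics \cite{Lan75,Lan77}.

\begin{lemma}\label{local}
For each $R$ there is a process $X^R$ in $\R^3$, constructed from the particles starting in $\BB(0,R)$ and their Brownian motions, by a rule that commutes with rotations and does not depend on $L$. For every $t$,
\[
\max_{|X_i(0)|\le R/4}|X_i(t)-X_i^R(t)|\longrightarrow0\qquad(R\to\infty)
\]
in probability, uniformly in $L>4R$.
\end{lemma}

\begin{proof}
Let $a=1/(p+8)$ and $K=R^a$. Modify the pair force at distances below $1/K$ by radial linear interpolation to zero. Its Lipschitz constant is then at most $CK^{p+2}$. Next project the total force on each particle onto the ball of radius $K$. Let $X^R$ solve \eqref{sde} with this drift, for the particles starting in $\BB(0,R)$.

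Choose a smooth $\psi\ge0$ that vanishes on $[2,\infty)$ and equals $Cr^{-p-1}$ on $(0,1]$, where $C\ge1$ is such that $\psi\ge|\varphi'|$. Put $\Psi(i)=\sum_j\psi(r_{ij})$. If $\Psi(i)\le K$, then particle $i$ has at most $K$ neighbours within distance one, none is closer than $1/K$, and the force on it is at most $K$.

For each integer $k\ge1$, the functions $\Psi(i)^k$, $\nabla\Psi(i)^k$ and $\cL\Psi(i)^k$ are bounded by polynomials in $n$ and $S$ of a ball of fixed radius about $x_i$. It\^o's formula, Doob's inequality, stationarity and Lemma \ref{mom} show that
\[
Y_i=\sup_{s\le t}\big(\Psi(i;X(s))+|W_i(s)|\big)\qquad\text{satisfies}\qquad|\Lambda|^{-1}\E\sum_iY_i^k\le C_{k,t}.
\]
By translation invariance, the event that $Y_i\le(R\vee|X_i(0)|)^a$ for all $i$ fails with probability at most $C\int_{\R^3}(R\vee|y|)^{-ak}dy$. This tends to zero if $k>3/a$.

Suppose that the event occurs and that $R$ is large. In both systems, particles starting in $\BB(0,R)$ move by at most $(t+\sqrt2)K$. The other particles stay outside $\BB(0,3R/4)$. Thus a particle starting in $\BB(0,R/2)$ interacts only with particles starting within distance $D=2(t+\sqrt2)K+1$ of it. There are at most $CK^4$ of these. Moreover, along $X$ its true drift agrees with the modified one. The quantities
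\[
e_n(s)=\max\big\{|X_i(s)-X_i^R(s)|:\ |X_i(0)|\le R/4+nD\big\}
\]
therefore satisfy $e_n(s)\le CK^{p+6}\int_0^se_{n+1}$ for $n<n_*=\lfloor R/(4D)\rfloor$, and $e_{n_*}\le D$. Since $n_*\ge cK^{p+7}$, iteration gives
\[
e_0(t)\le D\,\frac{(CtK^{p+6})^{n_*}}{n_*!}\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
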